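# Windings of the stable Kolmogorov process by counting zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Profeta and Simon found the almost sure winding speed of the planar process formed by a stable Lévy process and its integral. Their proof rests on the exit distribution of a half-plane. We give a short proof that needs no exit distribution: in logarithmic time the zeros of the integral are stationary, so the speed is a mean number of zeros, which Rice's formula computes. We also give a short, self-contained proof of their second theorem, on the tails of the half-winding times.

## 1. Introduction

Let $L$ be a strictly $\alpha$-stable Lévy process, $0<\alpha\le2$, with positivity parameter $\rho\in(0,1)$. When $L$ starts from $0$,
$$
E e^{i\lambda L_t}=e^{-t\psi(\lambda)},\qquad \psi(\lambda)=|\lambda|^\alpha e^{-i\varphi\operatorname{sgn}\lambda},\qquad \varphi=\pi\alpha(\rho-\tfrac12)\in(-\tfrac\pi2,\tfrac\pi2).
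$$
Let $X_t=X_0+\int_0^tL_r\,dr$, and let $P_z$ be the law of $Z=(X,L)$ started from $z=(x,y)$. Fill the jumps of $Z$ with vertical segments. For $z\neq0$, let $\omega(t)$ be the angle swept around the origin up to time $t$, counted counterclockwise. Put
$$
\beta=1+\alpha,\quad H=\frac\beta\alpha,\quad \gamma=\frac{\alpha\rho}{\beta},\quad \bar\gamma=\frac{\alpha(1-\rho)}{\beta},\quad m=\frac{2\sin(\pi\gamma)\sin(\pi\bar\gamma)}{\pi\alpha\sin(\pi(\gamma+\bar\gamma))}.
$$

The main theorem of Profeta and Simon [10] is the following. The Brownian case goes back to McKean [8].

**Theorem A.** *Let $z\ne0$. Then $P_z$-almost surely the filled path avoids the origin, and*
$$
\lim_{t\to\infty}\frac{\omega(t)}{\log t}=-\pi m=-\frac{2\sin(\pi\gamma)\sin(\pi\bar\gamma)}{\alpha\sin(\pi(\gamma+\bar\gamma))}.
$$

Their second theorem concerns the successive zeros $T_1<T_2<\cdots$ of $X$ in $(0,\infty)$. Put
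$$
\mathcal P_-=\{x<0\}\cup\{x=0,\ y<0\},\qquad \theta=\frac{\rho}{1+\alpha(1-\rho)},\qquad \bar\theta=\frac{1-\rho}{1+\alpha\rho}.
$$
We write $f\asymp g$ if $f/g$ stays between two positive constants for large $t$.

**Theorem B.** *For $z\in\mathcal P_-$ and $n\ge2$,*
$$
P_z(T_n>t)\asymp\begin{cases}
t^{-\theta}(\log t)^{\lfloor (n-1)/2\rfloor}&\text{if }\rho<1/2,\\
t^{-\bar\theta}(\log t)^{\lfloor n/2\rfloor-1}&\text{if }\rho>1/2,\\
t^{-\theta}(\log t)^{n-1}&\text{if }\rho=1/2.
\end{cases}
$$

### Previous work

The only proofs I know for general $(\alpha,\rho)$ are those of [10]. For Theorem A, that paper imports from [9] the law of $L_{T_1}$ for starting points on the axes. It reaches other starting points through a double Mellin transform, its inversion and an analytic continuation. It concludes with large deviation estimates. For Theorem B it also imports the main theorem of [9], that $P_z(T_1>t)\asymp t^{-\theta}$. Jabir and Profeta [5] later sharpened this last estimate.

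### What is new

Let $N(a,b]$ be the number of zeros of $X$ in $(a,b]$. Section 2 deduces Theorem A from the following statement.

**Theorem A′.** *For $0<a<b$, we have $E_0N(a,b]=m\log(b/a)$. For every $z\in\mathbb R^2$, the origin included, $N(1,t]/\log t\to m$ almost surely under $P_z$.*

The proof uses no hitting distribution, Mellin transform or large deviation estimate. The constant comes from one integral of the density of $Z_1$. I have not found the exact mean in the literature for $\alpha<2$.

Section 3 proves Theorem B and is not needed for Theorem A. Its new ingredient is inequality (9), which is uniform in the starting point. This inequality replaces the Mellin analysis of [10] and gives a short proof of the main theorem of [9]. No result of [9] or [10] is assumed anywhere.

Several ideas are borrowed:

- Wong [12] related the zeros of integrated Brownian motion to those of a stationary Gaussian process.
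- Logarithmic time has been used for other winding problems [1, 2, 6].
- Rice's formula is classical [11], and Logan and Shepp [7] evaluated integrals of this type for stable variables by Fourier methods.
- In Section 3, the decomposition at successive zeros is from [8, 10]. Reading the law of $L_{T_1}$ off the potential $U$ is from [9].

## 2. Proof of Theorem A

Under $P_0$ we have $uX_1+vL_1=\int_0^1(v+u(1-r))\,dL_r$. Therefore
$$
E_0e^{i(uX_1+vL_1)}=e^{-\Phi(u,v)},\qquad \Phi(u,v)=\int_0^1\psi(v+ur)\,dr.
$$
The function $\Phi$ is continuous and positively homogeneous of degree $\alpha$. Off the origin it takes values in the sector $\Sigma=\{\zeta\ne0:|\arg\zeta|\le|\varphi|\}$. Hence $\operatorname{Re}\Phi\ge c(|u|+|v|)^\alpha$ with $c>0$, and $Z_1$ has a bounded continuous density $p$. By scaling, the density of $Z_t$ under $P_z$ is
$$
p^z_t(\xi,\eta)=t^{-H-1/\alpha}\,p\Big(\frac{\xi-x-yt}{t^{H}},\frac{\eta-y}{t^{1/\alpha}}\Big).\tag{1}
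$$

### 2.1. Rice's formula

**Lemma 1.** *Let $z\in\mathbb R^2$ and $0<a<b$. Then $P_z$-almost surely $N(a,b]$ is finite, and $L$ is continuous and nonzero at every zero of $X$ in $(a,b]$. Moreover,*
$$
E_zN(a,b]=\int_a^b\!\int_{\mathbb R}|\eta|\,p_t^z(0,\eta)\,d\eta\,dt.
$$

*Proof.* We use the change of variables formula [4, §3.3]: for $g$ Lipschitz and $f\ge0$ Borel,
$$
\int_{\mathbb R}\ \sum_{t\in(a,b]:\,g(t)=\xi}f(t)\ d\xi=\int_a^bf(t)\,|g'(t)|\,dt.\tag{2}
$$
For $t\ge a$ write
$$
L_t=L_a+\tilde L_t,\qquad X_t=X_a+(t-a)L_a+\tilde X_t,
$$
where $(\tilde X,\tilde L)$ is independent of $Z_a$. Fix the path $\tilde L$ and the value $\eta$ of $L_a$, and put $g(t)=-(t-a)\eta-\tilde X_t$. Then $|g'|=|L|$ almost everywhere. If $X_a=\xi$, the zeros of $X$ are the solutions of $g(t)=\xi$.

Taking $f=1$ in (2) shows that there are finitely many solutions for almost every $\xi$. Next let $f$ be the indicator of the times at which $L$ vanishes or jumps. The right side of (2) is then $0$, so for almost every $\xi$ no such time is a solution. Since $Z_a$ has a density, the first assertions follow.

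Finally take $f(t)=p_a^z(g(t),\eta)$, integrate over $\eta$, and average over $\tilde L$. This gives
$$
E_zN(a,b]=\int_a^bE\int_{\mathbb R}|\eta+\tilde L_t|\;p^z_a\big(-(t-a)\eta-\tilde X_t,\ \eta\big)\,d\eta\,dt.
$$
Replace $\eta$ by $\eta-\tilde L_t$ and use, at $\xi=0$, the identity
$$
p^z_t(\xi,\eta)=E\,p^z_a\big(\xi-(t-a)(\eta-\tilde L_t)-\tilde X_t,\ \eta-\tilde L_t\big).
$$
It holds at every point because both sides are continuous densities of $Z_t$. ∎

### 2.2. The constant

We need two classical integrals. The first is Frullani's. For $\zeta_0,\zeta_1\in\Sigma$,
$$
\int_0^\infty(e^{-r\zeta_0}-e^{-r\zeta_1})\frac{dr}r=\log\frac{\zeta_1}{\zeta_0},\qquad \int_0^\infty|e^{-r\zeta_0}-e^{-r\zeta_1}|\frac{dr}r\le\frac{|\log(\zeta_1/\zeta_0)|}{\cos\varphi}.\tag{3}
$$
Both follow by writing the difference as $r\int e^{-r\zeta}d\zeta$ along the path $\zeta_0^{1-\tau}\zeta_1^{\tau}$, $0\le\tau\le1$, on which $\operatorname{Re}\zeta\ge|\zeta|\cos\varphi$.

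The second is
$$
\int_0^\infty\log|1+e^{i\vartheta}w^{-\beta}|\,dw=\frac{\pi\cos(\vartheta/\beta)}{\sin(\pi/\beta)},\qquad|\vartheta|\le\pi.\tag{4}
$$
For $|\vartheta|<\pi$ this is the real part of $\int_0^\infty\log(1+\zeta w^{-\beta})\,dw=\pi\zeta^{1/\beta}/\sin(\pi/\beta)$, which is Euler's beta integral after an integration by parts. The case $|\vartheta|=\pi$ follows by monotone convergence.

**Lemma 2.** $\displaystyle\int_{\mathbb R}|\eta|\,p(0,\eta)\,d\eta=m.$

*Proof.* Call the integral $I$. By Fourier inversion, $p(0,\cdot)$ is the inverse Fourier transform of the bounded, continuous, integrable function
$$
Q(v)=\frac1{2\pi}\int_{\mathbb R}e^{-\Phi(u,v)}\,du.
$$
Since $p(0,\cdot)\ge0$, it is integrable: integrate it against $e^{-\varepsilon\eta^2}$ and let $\varepsilon\downarrow0$. So $Q$ is its Fourier transform. The identity $|\eta|=\frac2\pi\int_0^\infty(1-\cos v\eta)\,v^{-2}dv$ and Tonelli's theorem give
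$$
I=\frac2\pi\int_0^\infty\operatorname{Re}\big(Q(0)-Q(v)\big)\frac{dv}{v^2}.
$$
Substitute $u=v(w+1/\alpha)$ in $Q(0)$ and $u=v(w-1)$ in $Q(v)$. Then
$$
I=\frac1{\pi^2}\int_0^\infty\frac{dv}v\int_{\mathbb R}\operatorname{Re}\big(e^{-v^\alpha\zeta_0(w)}-e^{-v^\alpha\zeta_1(w)}\big)\,dw,
$$
where, since $w\psi(w)/\beta$ is a primitive of $\psi$,
$$
\zeta_0(w)=\Phi(w+\tfrac1\alpha,0)=\frac{\psi(w+1/\alpha)}{\beta},\qquad \zeta_1(w)=\Phi(w-1,1)=\frac{w\psi(w)-\psi(1)}{\beta(w-1)}.
$$
The shift $1/\alpha$ was chosen so that, for large $|w|$, the terms of order $1/w$ cancel in
$$
\frac{\zeta_1(w)}{\zeta_0(w)}=\Big(1-\frac{\psi(1)}{w\psi(w)}\Big)\Big(1-\frac1w\Big)^{-1}\Big|1+\frac1{\alpha w}\Big|^{-\alpha}.\tag{5}
$$
Thus $\log(\zeta_1/\zeta_0)=O(|w|^{-\beta}+w^{-2})$ at infinity. Its only singularity is a logarithmic one at $w=-1/\alpha$, so it is integrable. By (3) with $r=v^\alpha$, Fubini's theorem applies and gives
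$$
\pi^2\alpha I=\int_{\mathbb R}\log|\zeta_1(w)/\zeta_0(w)|\,dw.
$$

The two sides of (5) have the same modulus for almost every $w$. The last two factors contribute nothing to the integral, because for real $c$
$$
\int_{-R}^R\log\Big|1+\frac cw\Big|\,dw=\int_0^c\log\frac{R+r}{R-r}\,dr\longrightarrow0\qquad(R\to\infty).
$$
The first factor equals $1-w^{-\beta}$ for $w>0$, and $1+e^{-2i\varphi}|w|^{-\beta}$ for $w<0$. Now apply (4), noting that $2\varphi/\beta=\pi(\gamma-\bar\gamma)$ and $\pi/\beta=\pi-\pi(\gamma+\bar\gamma)$:
$$
\pi\alpha I=\frac{\cos(\pi/\beta)+\cos(2\varphi/\beta)}{\sin(\pi/\beta)}=\frac{2\sin(\pi\gamma)\sin(\pi\bar\gamma)}{\sin(\pi(\gamma+\bar\gamma))}.\qquad∎
$$

### 2.3. Proof of Theorem A′

By (1) and Lemma 2, $\int|\eta|\,p_t^0(0,\eta)\,d\eta=m/t$. Lemma 1 then gives $E_0N(a,b]=m\log(b/a)$.

By self-similarity, the sequence $N(e^k,e^{k+1}]$, $k\ge0$, is stationary under $P_0$, and its mean is $m$. Birkhoff's theorem and monotonicity in $t$ show that $N(1,t]/\log t$ converges $P_0$-almost surely to a random variable $\Lambda$ with mean $m$.

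One argument now shows both that $\Lambda$ is constant and that the starting point is irrelevant. For a Borel set $J\subset\mathbb R$, let $D$ be the event that $N(1,t]/\log t$ converges to a point of $J$. Put $h(z)=P_z(D)$.

The zeros are locally finite in $(0,\infty)$, and $\log(t+r)\sim\log t$. So shifting the path by a fixed time $r$ leaves $D$ unchanged almost surely. By the Markov property,
$$
P_z(D\mid\mathcal F_r)=h(Z_r),\qquad\text{and hence}\qquad h(z)=E_zh(Z_r).
$$
By (1) and the continuity of translations in $L^1$,
$$
|h(z)-h(0)|\le\|p_r^z-p_r^0\|_1=\Big\|\,p\Big(\cdot-\Big(\frac{x+yr}{r^{H}},\frac y{r^{1/\alpha}}\Big)\Big)-p\,\Big\|_1\longrightarrow0\qquad(r\to\infty).
$$
So $h$ is constant. Then $D$ is independent of every $\mathcal F_r$, hence of itself, and the constant is $0$ or $1$.

It follows that $\Lambda$ is deterministic, so $\Lambda=m$. Taking $J=\{m\}$ gives $h\equiv1$. ∎

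### 2.4. Proof of Theorem A

Let $z\ne0$. By right-continuity of $Z$ at $0$, the process $X$ has no zero in some interval $(0,\varepsilon)$. By Lemma 1, $N(0,t]$ is finite, $Z$ avoids the origin, and no jump occurs on the vertical axis. So the filled path avoids the origin.

Since $X'=L$ at each zero, the path crosses the upper half-axis from left to right and the lower half-axis from right to left. The angle therefore changes by exactly $-\pi$ between consecutive zeros. It changes by at most $\pi$ in absolute value before the first zero, and likewise between the last zero and time $t$. Hence
$$
|\omega(t)+\pi N(0,t]|\le2\pi,
$$
and Theorem A follows from Theorem A′. ∎

## 3. Proof of Theorem B

Let $z\in\mathcal P_-$ and write $T=T_1$. Then $X<0$ on $(0,T)$, and Lemma 1 shows that $L_T>0$ when $T<\infty$. Put $W=L_T^\alpha$, with $W=\infty$ when $T=\infty$. The task is to show that $T$ and $W$ both have tails of order $t^{-\theta}$.

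### 3.1. A potential

Fix $s\in(0,1)$ and put
$$
\nu=1-\frac s\beta,\qquad f(\xi)=\xi^{-\nu}\mathbf 1_{\{\xi>0\}},\qquad U(y)=E_{(0,y)}\int_0^\infty f(X_t)\,dt.
$$
Under $P_z$, the variable $X_t$ is distributed as $x+yt+t^HS$. Here $Ee^{i\lambda S}=e^{-\kappa\lambda^\alpha}$ for $\lambda>0$, with $\kappa=e^{-i\varphi}/\beta$. Since $S$ has a bounded density and $\nu<1$,
$$
E_zf(X_t)\le Ct^{-\nu H}=Ct^{-1-(1-s)/\alpha}\qquad\text{uniformly in }z.\tag{6}
$$

**Lemma 3** (cf. [9]). *There is $K_s\in(0,\infty)$ such that, for $y>0$,*
$$
U(-y)=K_s\,y^{s-1}\sin(\pi\gamma s),\qquad U(y)=K_s\,y^{s-1}\sin(\pi(1-\gamma)s).
$$

*Proof.* Let $y\neq0$ and $w=y+i\varepsilon$ with $\varepsilon>0$. For $\operatorname{Im}\zeta>0$ we have $\Gamma(\nu)(-i\zeta)^{-\nu}=\int_0^\infty\lambda^{\nu-1}e^{i\lambda\zeta}d\lambda$. Use this with $\lambda=u/t$, then integrate first in $t$ and afterwards in $u$:
$$
\begin{aligned}
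\Gamma(\nu)\int_0^\infty E\big(-i(wt+t^HS)\big)^{-\nu}dt&=\int_0^\infty\!\!\int_0^\infty u^{\nu-1}t^{-\nu}e^{iuw-\kappa u^\alpha t}\,dt\,du\\
&=\Gamma(1-\nu)\,\Gamma(1-s)\,\kappa^{\nu-1}(-iw)^{s-1}.
\end{aligned}
$$
The double integral converges absolutely.

We may let $\varepsilon\downarrow0$ by dominated convergence. Indeed, put $b=\alpha s/\beta\in(0,\nu)$. The substitution $t=(r/|S|)^\alpha$ gives
$$
E\int_0^\infty|yt+t^HS|^{-\nu}dt\le\alpha\,E|S|^{-b}\int_0^\infty r^{b-1}\big|r-|y|\big|^{-\nu}dr<\infty.
$$

Now multiply by $e^{i\pi\nu/2}$ and take imaginary parts. For real $\xi\neq0$ we have $\operatorname{Im}\big(e^{i\pi\nu/2}(-i\xi)^{-\nu}\big)=\sin(\pi\nu)f(\xi)$. So the left side becomes $\Gamma(\nu)\sin(\pi\nu)U(y)$. On the right side the argument is
$$
\frac{\pi\nu}2+\varphi(1-\nu)+\frac\pi2(1-s)\operatorname{sgn}y=\pi\gamma s+\pi(1-s)\mathbf 1_{\{y>0\}}.\qquad∎
$$

Since $f(X_r)=0$ before $T$, the strong Markov property gives, for every $t\ge0$,
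$$
E_z\big[U(L_T);\ t<T<\infty\big]=E_z\Big[\int_t^\infty f(X_r)\,dr;\ T>t\Big].\tag{7}
$$
We use this identity twice.

**First, take $t=0$ and $z=(0,-1)$.** This gives
$$
E_{(0,-1)}\big[L_T^{s-1};\ T<\infty\big]=\frac{\sin(\pi\gamma s)}{\sin(\pi(1-\gamma)s)},\qquad0<s<1.
$$
Let $\chi=\gamma/(1-\gamma)=\alpha\theta\in(0,1)$. In the classical integral
$$
\int_0^\infty\frac{u^c\,du}{1+2u\cos(\pi\chi)+u^2}=\frac{\pi\sin(\pi\chi c)}{\sin(\pi\chi)\sin(\pi c)},\qquad0<c<1,
$$
take $c=(1-\gamma)s$ and $u=\eta^{1+\chi}$. Uniqueness of Mellin transforms shows that $L_T$ has density
$$
\frac{(1+\chi)\sin(\pi\chi)}{\pi}\cdot\frac{\eta^{1+\chi}}{1+2\eta^{1+\chi}\cos(\pi\chi)+\eta^{2+2\chi}},\qquad\eta>0.
$$
Its total mass is $1$, as one sees by taking $s=1$. In particular,
$$
P_{(0,-1)}(W>t)\asymp t^{-\theta}.\tag{8}
$$

**Second, take $t>0$ and $s=1/2$.** By (6) and (7), $E_z[L_T^{-1/2};\ t<T<\infty]\le Ct^{-1/(2\alpha)}$. Markov's inequality gives
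$$
P_z(T>t,\ W\le\varepsilon t)\le C\varepsilon^{1/(2\alpha)}\qquad\text{for all }z\in\mathcal P_-,\ t>0,\ \varepsilon>0,\tag{9}
$$
where $C$ depends only on $\alpha$ and $\rho$. In words, a long excursion is unlikely to end at low speed, wherever it starts.

### 3.2. The first zero

We need a standard estimate in the opposite direction. For a bounded stopping time $\sigma$ and $R>0$,
$$
P_z(|L_\sigma-y|>R)\le CR^{-\alpha}E_z\sigma.\tag{10}
$$
To prove it, stop the martingale $e^{i\lambda(L_t-y)}+\psi(\lambda)\int_0^te^{i\lambda(L_r-y)}dr$ at $\sigma$. This gives $|1-E_ze^{i\lambda(L_\sigma-y)}|\le|\lambda|^\alpha E_z\sigma$. Then apply the truncation inequality $P(|Y|>2/u)\le u^{-1}\int_{-u}^u(1-Ee^{i\lambda Y})\,d\lambda$ [3, §3.3].

**Lemma 4.** *For every $z\in\mathcal P_-$, both $F_z(t)=P_z(T>t)$ and $G_z(t)=P_z(W>t)$ are $\asymp t^{-\theta}$.*

*Proof. Step 1: either estimate implies the other.* On $\{T>t\}$ we have $Z_t\in\mathcal P_-$. The Markov property at time $t$ and (9) give
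$$
F_z(2t)\le G_z(\varepsilon t)+C\varepsilon^{1/(2\alpha)}F_z(t).\tag{11}
$$
For $t>|2y|^\alpha$, inequality (10) with $\sigma=T\wedge\varepsilon t$ and $R=t^{1/\alpha}/2$ gives
$$
G_z(t)\le F_z(\varepsilon t)+\frac Ct\int_0^{\varepsilon t}F_z(r)\,dr.\tag{12}
$$
Recall that $0<\theta<1$.

Suppose $F_z\asymp t^{-\theta}$. Then (12) with $\varepsilon=1$ gives the upper bound for $G_z$, and (11) with small $\varepsilon$ gives the lower bound.

Suppose instead $G_z\asymp t^{-\theta}$. With small $\varepsilon$, (11) gives $(2t)^\theta F_z(2t)\le C'+\frac12t^\theta F_z(t)$ for all $t>0$. Since $t^\theta F_z(t)\le1$ on $(0,1]$, iteration shows that $t^\theta F_z(t)$ is bounded. The last term of (12) is then at most $C''\varepsilon^{1-\theta}t^{-\theta}$ for every $\varepsilon>0$. So (12) with small $\varepsilon$ gives the lower bound for $F_z$.

By (8) and scaling, this proves the lemma when $x=0$.

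*Step 2: the estimate for $F_z$ when $x<0$.* Lowering either coordinate of $z$ lowers the whole path of $X$, and so can only increase $F_z$.

For the upper bound, choose $M\ge|x|+|y|$ with $P_0(\sup_{[0,1]}L\le M)\ge\frac12$. Start from $(0,-2M)$. With probability at least $\frac12$ we have $L\le-M$ on $[0,1]$. In that case $T>1$ and $Z_1\le z$ coordinatewise. Hence $F_z(t)\le2F_{(0,-2M)}(t+1)$.

For the lower bound, choose $\delta>0$ with $\delta(|y|+1)<|x|$. Since $0<\rho<1$, the stable law has full support, so $P_z(L_\delta\le-2)>0$. By right-continuity and countability, there is a fixed rational $q\in[0,\delta)$ such that, with positive probability,
$$
L_\delta\le-2\qquad\text{and}\qquad L_q\ge\sup_{[0,\delta)}L-1\ge y-1.
$$
Put $r=\delta-q$ and consider the increments after time $q$. By their stationarity, with positive $P_z$-probability we have $L\le y+1$ on $[0,r)$ and $L_r\le-1$. In that case $T>r$ and $Z_r\le(0,-1)$ coordinatewise. Hence $F_z(t+r)\ge cF_{(0,-1)}(t)$ with $c>0$.

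Thus $F_z\asymp t^{-\theta}$, and Step 1 gives the same for $G_z$. ∎

### 3.3. Later zeros

Applying Lemma 4 to $-L$ gives the same estimates for $T$ and $|L_T|^\alpha$ under $P_{(0,1)}$, with $\bar\theta$ in place of $\theta$. In particular all the $T_k$ are finite. Put $T_0=0$. The strong Markov property and scaling give
$$
T_k-T_{k-1}=W_1\cdots W_{k-1}\,\tau_k,\tag{13}
$$
where the pairs $(\tau_k,W_k)$ are independent. The $k$-th pair is distributed as $(T,|L_T|^\alpha)$ under $P_z$ for $k=1$, under $P_{(0,1)}$ for even $k$, and under $P_{(0,-1)}$ for odd $k\ge3$.

Let $e_1,e_2,\dots$ be independent exponential variables, with rate $\theta$ for odd indices and $\bar\theta$ for even indices. By Lemma 4, both $P(\log\tau_k>u)$ and $P(\log W_k>u)$ lie between positive multiples of $P(e_k>u)$ for *all* real $u$. Such bounds survive the addition of an independent variable. Replacing the factors of (13) one at a time, we get
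$$
P_z(T_k-T_{k-1}>t)\asymp P(e_1+\dots+e_k>\log t).
$$
If $T_n-T_{n-1}>t$ then $T_n>t$. If $T_n>t$ then one of the first $n$ gaps exceeds $t/n$. Therefore
$$
c\,P(e_1+\dots+e_n>\log t)\le P_z(T_n>t)\le C\,P\big(e_1+\dots+e_n>\log(t/n)\big).
$$

Let $\mu$ be the smallest of the $n$ rates and $j$ its multiplicity. The $j$ variables of rate $\mu$ sum to a gamma variable, with tail of order $u^{j-1}e^{-\mu u}$. The sum of the others has a finite exponential moment of order $\mu$, so adding it does not change this order. Hence
$$
P_z(T_n>t)\asymp t^{-\mu}(\log t)^{j-1}.
$$
For $n\ge2$, the pair $(\mu,j)$ equals $(\theta,\lceil n/2\rceil)$ if $\rho<\frac12$, $(\bar\theta,\lfloor n/2\rfloor)$ if $\rho>\frac12$, and $(\theta,n)$ if $\rho=\frac12$. This is Theorem B. ∎

**Remark (a second derivation of the constant).** Section 3 uses neither Lemma 2 nor the ergodic theorem, so it provides an independent check of $m$. Differentiating the Mellin transform of $L_T$ at $s=1$ shows that, for $k\ge2$, the mean of $\log W_k$ is alternately $\pi\alpha\cot(\pi\bar\gamma)$ and $\pi\alpha\cot(\pi\gamma)$. For $k\ge2$, (10) gives $P(\tau_k\le t)\le Ct$, which together with Lemma 4 makes $\log\tau_k$ integrable. The strong law of large numbers applied to (13) now gives
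$$
\frac1n\log(T_n-T_{n-1})\longrightarrow\frac{\pi\alpha}2\big(\cot(\pi\gamma)+\cot(\pi\bar\gamma)\big)=\frac1m.
$$
Since this limit is positive, $n^{-1}\log T_n\to1/m$ as well, in agreement with Theorem A′.
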